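\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Failure of Strichartz estimates]{Failure of Strichartz estimates for Schr\"odinger on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Strichartz estimates for the Schr\"odinger equation on complete simply
connected manifolds of nonpositive curvature. We first show that, in every dimension
$n\geq2$, they can fail on every time interval even when the geometry is bounded:
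there is an $L^2$ solution which at no time belongs to any $L^r$ with $r>2$, and its
data can have any prescribed subpolynomial amount of extra regularity. The manifold
can be the universal cover of a closed manifold, or a rotationally symmetric manifold
of strictly negative curvature. The latter example shows that the local-in-time radial
estimates of Banica--Duyckaerts do not extend to nonradial solutions under a
nontrapping condition. We then obtain a power loss for metrics of class $C^m$, and
the failure of the endpoint Stein--Tomas estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question whether nonpositive curvature forces solutions of the
Schr\"odinger equation to disperse. The literature on Strichartz estimates in curved
geometry is large, and we recall only the part that bears on this question.

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$. Let
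$\Delta=\operatorname{div}\nabla$ and $P=\sqrt{-\Delta}$. The local-in-time Strichartz
estimates are
\begin{equation}\label{Str}
\|e^{it\Delta}u_0\|_{L^q([0,T];L^r(M))}\leq C_T\|u_0\|_{L^2(M)},
\end{equation}
where $(q,r)$ is \emph{admissible}, that is,
\begin{equation}\label{adm}
2\leq q,r\leq\infty,\qquad 2/q+n/r=n/2,\qquad (q,r,n)\neq(2,\infty,2).
\end{equation}
They hold on $\R^n$ \cite{Str,KT}, on hyperbolic space \cite{AP,IS}, on Damek--Ricci
spaces \cite{APV}, on symmetric spaces of noncompact type \cite{AMPVZ}, and on
nontrapping asymptotically hyperbolic manifolds \cite{Bo1,Chen}. In negative curvature
they even survive some trapping, as shown by Burq--Guillarmou--Hassell \cite{BGH} and
Huang--Sogge--Tao--Zhang \cite{HSTZ}. All these results use either a large symmetry
group or an asymptotic model at infinity.

Our setting is a \emph{Cartan--Hadamard manifold}, that is, a complete simply connected
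manifold with nonpositive sectional curvature. It has no trapped geodesics and no
conjugate points, and its geodesics separate at least as fast as in $\R^n$. We say that
it has \emph{bounded geometry} if the curvature tensor and each of its covariant
derivatives are bounded. For data of frequency $\lambda$, the method of
Burq--G\'erard--Tzvetkov \cite{BGT} then gives \eqref{Str} uniformly for
$T=\lambda^{-1}$. This was extended to $T=\lambda^{-1}\log\lambda$ in \cite{HSTZ},
after the compact case was treated by Huang--Sogge \cite{HS}. To our knowledge it was
not known whether $T=1$ can be reached on all such manifolds.

Banica--Duyckaerts \cite{BD} suggested that, on noncompact manifolds, negativity
conditions on the curvature should be enough for Strichartz estimates. They considered
rotationally symmetric metrics $dx^2+S(x)^2d\theta^2$ in dimension $n\geq3$. When
$1/S$ and $S''/S$ are bounded at infinity, they proved \eqref{Str} for radial
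solutions, with a weight that is a gain if $S(x)\geq x$ \cite[Proposition 1.1]{BD}.
They expected their results to hold for nonradial solutions under a nontrapping
condition. Some failures of \eqref{Str} in nonpositive curvature are known, but they
come from features that our setting excludes, such as cusps \cite{Bo2} or degenerate
trapped geodesics \cite{Chr1}. \vspace{0.2cm}

We show that \eqref{Str} can nevertheless fail, for a reason that the geodesic flow
does not detect. In a metric $d\rho^2+f(\rho)^2ds^2$, a wave of frequency $\lambda$
in $s$ feels the potential $\lambda^2f(\rho)^{-2}$. Nonpositive curvature means that
$f$ is convex, so this potential is a hill and classical particles slide off it.
Suppose that the top of the hill is a plateau of width $w$ which ends in a cliff of
length scale $\ell\ll w$. A slow quantum particle is then reflected by the cliff with
probability $1-O(\ell/w)$, and it leaves the plateau only at the rate
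$\Gamma=\ell/w^3$. This \emph{quantum reflection} is well known in physics; see
Garrido--Goldstein--Lukkarinen--Tumulka \cite{GGLT} for a rigorous treatment of a
plateau on the line. The cliff requires a perturbation of $f$ of size
$(\lambda\ell)^{-2}$ at scale $\ell$. For large $\lambda$ this is small in any given
$C^k$ norm, so one smooth metric can contain infinitely many cliffs.

The resulting quasimodes have an error of size $(\lambda\Gamma)^{1/2}$, which is large.
However, the error is supported in a shell where a local smoothing estimate gains
$\lambda^{-1/2}$. Combining local smoothing with Duhamel's formula is the usual way to
prove Strichartz estimates \cite{ST,RS,BGH}. Here we use it to show that a wave packet
stays concentrated. \vspace{0.2cm}

We call a Borel function $\omega:[0,\infty)\to[1,\infty)$ \emph{subpolynomial} if
\begin{equation}\label{subp}
\omega(\mu)\leq C_\epsilon(1+\mu)^\epsilon\quad\text{for every }\epsilon>0 .
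\end{equation}
Our main result is as follows.

\begin{theorem}\label{thm}
Let $n\geq2$ and let $\omega$ be subpolynomial. There are a smooth $n$-dimensional
Cartan--Hadamard manifold $M$ of bounded geometry and a function $u_0$ with
$\omega(P)u_0\in L^2(M)$ such that
\begin{equation}\label{main}
e^{it\Delta}u_0\notin L^r(M)\quad\text{for all }t\in\R\text{ and all }r\in(2,\infty].
\end{equation}
The manifold can be chosen in either of the following ways.

(i) Given any closed hyperbolic $n$-manifold $N$, we can take $M$ to be the universal
cover of $(N,g)$. Here $g$ equals the hyperbolic metric outside an arbitrarily thin
tube around one closed geodesic, and has negative sectional curvature at every point
off that geodesic.

(ii) We can take $M$ to be rotationally symmetric, with negative sectional curvature
at every point.
\end{theorem}

\begin{remark}
In particular \eqref{Str} fails for every $T>0$, every $q$ and every $r>2$, even with
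$\|\omega(P)u_0\|_{L^2}$ on the right. For $n\geq3$, the manifold in (ii) is
nontrapping, has $S(x)\geq x$, and satisfies the hypotheses of
\cite[Proposition 1.1]{BD}. Hence that proposition does not extend to nonradial
solutions. The global-in-time theorems of \cite{BD} assume precise asymptotics for $S$,
and our example says nothing about their nonradial versions.
\end{remark}

For metrics of finite regularity the same construction gives a power loss. We write
$\|u\|_{H^\sigma}=\|(1+P)^\sigma u\|_{L^2}$.

\begin{theorem}\label{thm-m}
Let $n\geq2$ and let $m\geq2$ be an integer. There is a complete metric of class $C^m$
on $\R^n$, with bounded nonpositive sectional curvature and with curvature $-1$ outside
a tube around one geodesic, which has the following property. For every $T>0$ and every
admissible pair with $q<\infty$, the estimate
\begin{equation}\label{Str-loss}
\|e^{it\Delta}u_0\|_{L^q([0,T];L^r)}\leq C\|u_0\|_{H^\sigma}
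\quad\text{fails if}\quad \sigma<\frac{4(n-1)}{3n(m+2)q}.
\end{equation}
\end{theorem}

The last result concerns spectral projectors. Let $r_c=2(n+1)/(n-1)$. The endpoint
Stein--Tomas estimate reads
\begin{equation}\label{ST}
\|\mathbf 1_{[\mu-\delta,\mu+\delta]}(P)\|_{L^2\to L^{r_c}}
\leq C\mu^{\frac{n-1}{2(n+1)}}\delta^{1/2},\qquad \mu\gg1,\quad 0<\delta\leq1 .
\end{equation}
It holds on $\R^n$, on nontrapping asymptotically hyperbolic manifolds \cite{CH}, and
on negatively curved even asymptotically hyperbolic surfaces \cite{HSTZ}.

\begin{theorem}\label{thm-ST}
On the manifold of Theorem \ref{thm}(i), the estimate \eqref{ST} fails along a sequence
$\mu_j\to\infty$ with $\delta_j=4/\mu_j$.
\end{theorem}

\begin{remark}
Earlier counterexamples that accumulate scales in a single metric include those of
Smith--Sogge \cite{SS} for metrics rougher than $C^2$. Infinitely degenerate trapped
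sets were studied by Christianson \cite{Chr2}. We do not claim that the exponent in
\eqref{Str-loss} is optimal, and our construction gives no fixed power loss for smooth
metrics. None of our examples has curvature bounded above by a negative constant.
\end{remark}

We write $X\lesssim X'$ if $X\leq CX'$, and $X\sim X'$ if $X\lesssim X'\lesssim X$.
Implicit constants may depend on $n$, on the constants $R$ and $C_0$ below and on fixed
auxiliary functions. They never depend on the parameters $w,\ell,\lambda$ of a cliff
or on its index $j$. The exponent conjugate to $r$ is $r'$, and $\|\cdot\|_r$ is the
norm of $L^r(M)$. \vspace{0.2cm}

Section 2 describes the geometric models and proves the basic one-dimensional estimate.
In Section 3 we prove local smoothing and use it to construct long-lived wave packets.
Theorem \ref{thm}(i) and Theorems \ref{thm-m} and \ref{thm-ST} are proved in Section 4,
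and Theorem \ref{thm}(ii) in Section 5. The appendix contains a regularization lemma
for convex functions.

\section{Preliminaries: collars and cliffs}

Fix $0<R\leq1/8$. The constant $C_0$ below is large and fixed.

\begin{definition}[Collars]
A \emph{collar} in $M$ is an open set isometric to one of the following.

(T) A tube $B\times Y$ with metric $g_{\HH^{n-1}}+f(\rho)^2ds^2$. Here $Y=\R$, $B$ is a
ball of radius $7R$ in $\HH^{n-1}$ (with $\HH^1=\R$), and $\rho$ is the distance to its
center. We put $A=|\mathbb S^{n-2}|\,f\sinh^{n-2}\rho$.

(L) A layer $(-1,7R)\times Y$ with metric $d\rho^2+f(\rho)^2g_Y$, where $Y$ is a round
sphere of dimension $n-1$ and any radius. We put $A=f^{n-1}$.
\end{definition}

In both cases, on functions of $\rho$ and $s\in Y$, the volume is $A\,d\rho\,ds$ and
\begin{equation}\label{Lap}
\Delta=A^{-1}\partial_\rho A\partial_\rho+f^{-2}\Delta_Y .
\end{equation}
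We write $P_Y=\sqrt{-\Delta_Y}$ and $\|\psi\|_A^2=\int|\psi|^2A\,d\rho$. For $\xi>0$ we
set
\[
L_\xi=A^{-1}\partial_\rho A\partial_\rho+\xi^2(1-f^{-2}).
\]
The substitution $y=A^{1/2}\psi$ gives
\begin{equation}\label{half}
A^{1/2}L_\xi\psi=y''+\big(\xi^2(1-f^{-2})-U\big)y,\qquad U=(A^{1/2})''/A^{1/2}.
\end{equation}

\begin{definition}[Cliffs]
Let $0<w\leq R/8$, $0<\ell\leq w^3$ and $\lambda\geq\ell^{-2}$, and put
$\Gamma=\ell/w^3\leq1$. We say that $f$ has a \emph{cliff} with parameters
$(w,\ell,\lambda)$ if, on $[w,7R)$, the function $W=f-1$ is nonnegative, nondecreasing
and convex, has $C^2$ norm at most $C_0$, and satisfies
\begin{gather}
W(w+\ell)\leq C_0(\lambda\ell)^{-2},\qquad W(3R)\geq C_0^{-1},\label{c1}\\
W(\rho)\geq C_0^{-1}\lambda^{-2}\ell^{-3}(\rho-w),\qquad
W'(\rho)\leq C_0\ell^{-1}W(\rho)\qquad(w+\ell\leq\rho\leq4R).\label{c2}
\end{gather}
\end{definition}

If $f$ has a cliff, then $|U|\lesssim w^{-2}$ on $[w,4R]$ and $|A'/A|\lesssim1$ on
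$[2R,5R]$. The next lemma says that a solution which vanishes at the edge of the cliff
carries a flux of at most $O(\Gamma)$ beyond it.

\begin{lemma}\label{lem:ode}
Suppose that $f$ has a cliff. Let $\xi\in[\lambda,\lambda+1]$, and let $V$ be real and
continuous on $[w,4R]$ with $|V|\lesssim w^{-2}$. Let $y$ be a real solution of
\[
y''+\big(\xi^2(1-f^{-2})+V\big)y=0,\qquad y(w)=0,\qquad y'(w)^2\lesssim w^{-3}.
\]
Then
\begin{equation}\label{ode}
\int_w^{4R}y^2\,d\rho\lesssim\Gamma,\qquad\text{and}\qquad
\lambda^2y^2+y'^2\lesssim\lambda\Gamma\quad\text{on }[3R,4R].
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=\xi^2(1-f^{-2})$, $k=Q^{1/2}$ and $J=[w+\ell,4R]$. Since $1\leq f\lesssim1$,
\[
Q\sim\lambda^2W,\qquad 0\leq Q'\lesssim\lambda^2W',\qquad
|Q''|\lesssim\lambda^2(W''+W'^2).
\]
By \eqref{c1} and \eqref{c2}, we have $k(w+\ell)\sim\ell^{-1}$, $k\sim\lambda$ on
$[3R,4R]$, and
\begin{equation}\label{k}
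k\gtrsim\ell^{-3/2}(\rho-w)^{1/2},\qquad 0\leq k'\lesssim k/\ell\lesssim k^2
\qquad\text{on }J .
\end{equation}
In particular $\int_Jk^{-1}d\rho\lesssim\ell^{3/2}$.

On $[w,w+\ell]$ we have $|Q+V|\lesssim\ell^{-2}$, so Gronwall's inequality gives
\begin{equation}\label{edge}
\ell^{-2}y^2+y'^2\lesssim w^{-3}\qquad\text{on }[w,w+\ell].
\end{equation}
On $J$ we use the Liouville--Green substitution $d\tau=k\,d\rho$, $z=k^{1/2}y$; see
\cite[Chapter 6]{Ol}. It gives
\[
z_{\tau\tau}+z=-bz,\qquad b=Vk^{-2}+k^{-3/2}(k^{-1/2})'',
\]
where primes still denote $\rho$-derivatives. Hence the quantity
\[
\mathcal E=z^2+z_\tau^2=ky^2+k^{-1}\Big(y'+\frac{k'}{2k}y\Big)^2
\]
satisfies $|\mathcal E'|\leq|b|k\,\mathcal E$. By \eqref{k} and \eqref{edge},
$\mathcal E(w+\ell)\lesssim\ell w^{-3}=\Gamma$.

We claim that $\int_J|b|k\,d\rho\lesssim1$. The first term of $b$ contributes
$O(w^{-2}\ell^{3/2})=O(1)$. For the second term, since $W$ is bounded,
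\[
k^{-1/2}|(k^{-1/2})''|\lesssim|Q''|Q^{-3/2}+Q'^2Q^{-5/2}
\lesssim\lambda^{-1}\big(W''W^{-3/2}+W'^2W^{-5/2}\big).
\]
By \eqref{c2},
\[
\int_JW'^2W^{-5/2}\lesssim\ell^{-1}\int_JW'W^{-3/2}
\lesssim\ell^{-1}W(w+\ell)^{-1/2}\lesssim\lambda .
\]
Integrating by parts and using $W'\geq0$ and \eqref{c1}, we also get
\[
\int_JW''W^{-3/2}\leq(W'W^{-3/2})(4R)+\frac32\int_JW'^2W^{-5/2}\lesssim\lambda .
\]
This proves the claim.

Thus $\mathcal E\lesssim\Gamma$ on $J$. Since $k'\lesssim k^2$, it follows that
$ky^2+k^{-1}y'^2\lesssim\Gamma$ on $J$. Together with \eqref{k} and \eqref{edge}, this
gives \eqref{ode}.
\end{proof}

We now fix the functions from which the metrics are built.

First, let $f_0$ be a smooth function on $\R$ such that
\[
f_0=1\ \text{on }(-\infty,R/4],\qquad f_0''>0\ \text{on }(R/4,\infty),\qquad
f_0=c_0\cosh\rho\ \text{on }[R,\infty),
\]
for some $c_0>0$. To obtain it, choose a smooth $F$ with $F=\cosh\rho$ on $[R,\infty)$,
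$F''=0$ on $(-\infty,R/4]$, $F''>0$ on $(R/4,\infty)$ and $\int_0^RF''=\sinh R$. Then
$F$ is constant on $(-\infty,R/4]$, and $F(0)\geq\cosh R-R\sinh R>0$. Put
$f_0=F/F(0)$.

Second, let $\alpha$ be smooth and convex, with $\alpha=0$ on $(-\infty,R]$,
$\alpha''>0$ on $(R,7R)$, and $\alpha''=0$ on $[7R,\infty)$.

Third, let $\Phi$ be the smooth function with $\Phi=0$ on $(-\infty,0]$ and
$\Phi''(x)=e^{-x-1/x}$ for $x>0$. Its derivatives of order at least one are bounded,
and $\Phi(x)\geq\Phi(1)x$ for $x\geq1$. Given sequences $m_j>2$, $\ell_j$ and $w_j$,
we put
\begin{equation}\label{Wj}
W_j(\rho)=\ell_j^{m_j}\Phi\Big(\frac{\rho-w_j}{\ell_j}\Big),\qquad
\lambda_j=\ell_j^{-(m_j+2)/2},\qquad \Gamma_j=\ell_j/w_j^3 .
\end{equation}
Then $\lambda_j\geq\ell_j^{-2}$ and $(\lambda_j\ell_j)^{-2}=\ell_j^{m_j}$. Moreover,
\begin{equation}\label{Wj-est}
\|W_j\|_{C^k([-1,1])}\leq C_k\ell_j^{m_j-k}\quad(k\geq1),\qquad
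W_j(\rho)\geq\Phi(1)\ell_j^{m_j-1}(\rho-w_j)\quad(\rho\geq w_j+\ell_j).
\end{equation}
We use two choices of parameters:
\begin{align}
m_j&=2j+2,& w_j&=\ell_j^{1/4},& \Gamma_j&=\ell_j^{1/4}
&&\text{for Theorem \ref{thm}},\label{par1}\\
m_j&=m+1/j,& w_j&=(j\ell_j)^{1/3},& \Gamma_j&=1/j
&&\text{for Theorem \ref{thm-m}}.\label{par2}
\end{align}
The numbers $\ell_j$ will be chosen one after another, each as small as we need. We
always require $\ell_j\leq2^{-j^2}$ and $w_j\leq R/8$. In the case \eqref{par1} we also
require
\begin{equation}\label{lj}
C_{\epsilon_j}\ell_j^{1/(2j)}\leq2^{-j},\qquad\epsilon_j=\frac1{2j(j+2)},
\end{equation}
where $C_\epsilon$ is the constant in \eqref{subp}.

The following lemma will be used to check the second inequality in \eqref{c2}.

\begin{lemma}\label{lem:flat}
Let $G\in C^\infty(\R)$ be nonnegative and nondecreasing, and let $\nu>0$. For all
sufficiently small $\ell$, we have $G'\leq\ell^{-1}(G+\ell^\nu)$ on $[0,4R]$.
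\end{lemma}

\begin{proof}
Fix an integer $K\geq2\nu+1$. The interpolation inequality for derivatives on
$[\rho-h,\rho]$, with $h\leq1$, and the monotonicity of $G$ give
\[
G'(\rho)\leq C_K\Big(h^{-1}G(\rho)+h^{K-1}\sup_{[-1,1]}|G^{(K)}|\Big).
\]
Take $h=\ell^{1/2}$ and let $\ell$ be small.
\end{proof}

\section{Local smoothing and long-lived wave packets}

Throughout this section $M$ is complete and contains a collar in which $f$ has a cliff
with parameters $(w,\ell,\lambda)$. The metric is of class $C^2$, and it is smooth
outside the part $\{\rho<R\}$ of the collar. The operator $\Delta$ is essentially
self-adjoint on $C_c^\infty(M)$, and we denote its domain by $D(\Delta)$. We use the
shells
\[
\Sigma=\{3R\leq\rho\leq4R\}\subset\Sigma'=\{2R\leq\rho\leq5R\}.
\]

The only global information that we need about $M$ is the existence of a
\emph{weight}. By this we mean a real function $a\in C^\infty(M)$, vanishing near the
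points where the metric is not smooth, such that
\begin{equation}\label{weight}
|\nabla a|+|\nabla^2a|\leq C_0,\qquad
\nabla^2a\geq\big(C_0^{-1}\mathbf 1_{\Sigma'}-C_0\lambda^{-1}\big)g,\qquad
|\Delta^2a|\leq C_0\lambda .
\end{equation}

\begin{proposition}[Local smoothing]\label{prop:ls}
Suppose that a weight exists. Let $u_0\in D(\Delta)$ satisfy $\|u_0\|_2\lesssim1$ and
$\|(\Delta+\lambda^2)u_0\|_2\lesssim\lambda$. Then, for all $T>0$,
\begin{equation}\label{ls}
\int_{-T}^T\|e^{it\Delta}u_0\|_{L^2(\Sigma)}^2\,dt\lesssim\lambda^{-1}(1+T).
\end{equation}
\end{proposition}

\begin{proof}
The solution $u=e^{it\Delta}u_0$ satisfies the same two bounds as $u_0$ at all times.
Hence $\|\nabla u\|_2\lesssim\lambda$. We use the virial identity; compare
\cite[Lemma 2.1]{BCD}. The operator $X=2\nabla a\cdot\nabla+\Delta a$ is bounded from
$H^1$ to $L^2$ and is skew-symmetric, so
\begin{equation}\label{virial}
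\frac d{dt}\im\langle Xu,u\rangle=2\re\langle Xu,-\Delta u\rangle
=4\int\nabla^2a(\nabla u,\nabla\bar u)-\int(\Delta^2a)|u|^2 .
\end{equation}
The second equality follows by integration by parts for functions in $C_c^\infty(M)$.
It extends to $D(\Delta)$ because both sides are continuous in the graph norm. Since
$|\im\langle Xu,u\rangle|\lesssim\|u\|_2\|\nabla u\|_2\lesssim\lambda$, integrating
\eqref{virial} in time and using \eqref{weight} gives
\begin{equation}\label{grad}
\int_{-T}^T\!\int_{\Sigma'}|\nabla u|^2\lesssim\lambda(1+T).
\end{equation}
Let $\zeta(\rho)$ be a cutoff which equals $1$ on $\Sigma$ and is supported in
$\Sigma'$. Then
\[
\lambda^2\int\zeta^2|u|^2
=\re\langle(\Delta+\lambda^2)u,\zeta^2u\rangle+\int\zeta^2|\nabla u|^2
-\frac12\int\Delta(\zeta^2)|u|^2
\lesssim\lambda+\int_{\Sigma'}|\nabla u|^2 .
\]
Integrating in time and using \eqref{grad}, we obtain \eqref{ls}.
\end{proof}

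We next describe the transverse shape of the wave packets. A \emph{profile} is a real
function $\varphi(\rho)$, smooth on the part $\{\rho\leq w\}$ of the collar, together
with a number $0\leq E\leq C_0w^{-2}$, such that
\begin{equation}\label{prof1}
\varphi(w)=0,\qquad\|\varphi\|_A=1,\qquad\|\varphi'\|_A\leq C_0w^{-1},\qquad
A(w)\varphi'(w)^2\leq C_0w^{-3},
\end{equation}
and
\begin{equation}\label{prof2}
\|\mathbf 1_{\rho<w}(L_\xi+E)\varphi\|_A\leq C_0\Gamma
\qquad\text{for all }\xi\in[\lambda,\lambda+1].
\end{equation}
In a layer we also require that $\varphi$ vanish near $\rho=-1$. We extend $\varphi$ by
zero.

\begin{proposition}[Long-lived wave packets]\label{prop:packet}
Suppose that a weight and a profile exist. Let $v\in L^2(Y)$ have norm one and have
$P_Y$-spectrum in $[\lambda,\lambda+1]$. Then, for all $t\in\R$,
\begin{equation}\label{packet}
\big\|e^{it\Delta}(\varphi v)-e^{-itE}\varphi\,e^{it\Delta_Y}v\big\|_2
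\lesssim(1+|t|)^{1/2}\,\Gamma^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
For $\xi\in[\lambda,\lambda+1]$, let $\psi_\xi$ equal $\varphi$ for $\rho\leq w$. On
$[w,4R]$, let it be the solution of $(L_\xi+E)\psi_\xi=0$ with $\psi_\xi(w)=0$ and
$\psi_\xi'(w)=\varphi'(w-)$. Then $\psi_\xi$ is $C^1$ and piecewise $C^2$. By
\eqref{half} and \eqref{prof1}, Lemma \ref{lem:ode} applies to $y=A^{1/2}\psi_\xi$ with
$V=E-U$.

Let $\chi(\rho)$ be a cutoff which equals $1$ for $\rho\leq3R$ and vanishes for
$\rho\geq4R$. Then
\[
(L_\xi+E)(\chi\psi_\xi)=\mathbf 1_{\rho<w}(L_\xi+E)\varphi+[L_\xi,\chi]\psi_\xi ,
\]
and \eqref{ode} gives
\begin{equation}\label{tail}
\|\chi\psi_\xi-\varphi\|_A^2\lesssim\Gamma,\qquad
\|[L_\xi,\chi]\psi_\xi\|_A^2\lesssim\lambda\Gamma .
\end{equation}
Using the functional calculus of $P_Y$, define
\[
\Psi(t)=e^{-itE}\chi(\rho)\,\psi_{P_Y}(\rho)\,e^{it\Delta_Y}v ,
\]
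and extend it by zero to $M$. The norm $\|\Psi(t)\|_2^2$ is the integral of
$\|\chi\psi_\xi\|_A^2$ against the spectral measure of $v$. Hence it is bounded and
independent of $t$. In the same way, \eqref{tail} gives
\begin{equation}\label{close}
\|\Psi(t)-e^{-itE}\varphi\,e^{it\Delta_Y}v\|_2\lesssim\Gamma^{1/2}.
\end{equation}
By \eqref{Lap}, \eqref{prof2} and \eqref{tail}, we have $\Psi(t)\in D(\Delta)$ and
\[
(i\partial_t+\Delta)\Psi=F_1+F_2,\qquad\|F_1(t)\|_2\lesssim\Gamma,\qquad
\|F_2(t)\|_2\lesssim(\lambda\Gamma)^{1/2},
\]
where $F_2(t)$ is supported in $\Sigma$. Since $|\xi^2+E-\lambda^2|\lesssim\lambda$, it
follows that $\|(\Delta+\lambda^2)\Psi(0)\|_2\lesssim\lambda$. Therefore Proposition
\ref{prop:ls} applies to $u(t)=e^{it\Delta}\Psi(0)$.

Now $\|u(t)\|_2=\|\Psi(t)\|_2=\|\Psi(0)\|_2$ and
$\frac d{dt}\langle\Psi,u\rangle=-i\langle F_1+F_2,u\rangle$. So, for $|t|\leq T$,
\begin{align*}
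\|u(t)-\Psi(t)\|_2^2&\leq2\int_{-T}^T|\langle F_1+F_2,u\rangle|\,dt'\\
&\lesssim T\Gamma+(T\lambda\Gamma)^{1/2}\big(\lambda^{-1}(1+T)\big)^{1/2}
\lesssim(1+T)\Gamma^{1/2}.
\end{align*}
Combining this with \eqref{close} at times $0$ and $t$ proves \eqref{packet}.
\end{proof}

The packets in this proposition also satisfy
\begin{equation}\label{H1}
\|\varphi v\|_{H^\sigma}\lesssim\lambda^\sigma\qquad(0\leq\sigma\leq1),
\end{equation}
provided $f\gtrsim1$ in the collar. For $\sigma=1$ this follows from \eqref{prof1}, and
the general case follows by interpolation.

Both parts of Theorem \ref{thm} will be deduced from the next lemma.

\begin{lemma}\label{lem:sum}
Assume \eqref{par1} and \eqref{lj}. Let $(u_j)$ be an orthonormal sequence in $L^2(M)$
with $\|u_j\|_{H^\sigma}\lesssim\lambda_j^\sigma$ for $0\leq\sigma\leq1$. Suppose that
for each $t\in\R$ there are functions $Z_j(t)$ and a constant $C_t$ such that, for all
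large $j$ and all $r\in(2,\infty]$,
\begin{equation}\label{Z}
\|e^{it\Delta}u_j-Z_j(t)\|_2\leq C_t\Gamma_j^{1/4},\qquad
\|Z_j(t)\|_{r'}\leq C_tw_j^{1/2-1/r}.
\end{equation}
Then $u_0=\sum_{j\geq1}\ell_j^{1/j}u_j$ satisfies $\omega(P)u_0\in L^2(M)$ and
\eqref{main}.
\end{lemma}

\begin{proof}
We have $\lambda_j=\ell_j^{-(j+2)}$, so
\[
\ell_j^{1/j}\|\omega(P)u_j\|_2\lesssim C_{\epsilon_j}\ell_j^{1/j}\lambda_j^{\epsilon_j}
=C_{\epsilon_j}\ell_j^{1/(2j)}\leq2^{-j}.
\]
Thus $\omega(P)u_0\in L^2(M)$. Fix $t$ and $r>2$. By unitarity and \eqref{Z},
\[
\langle e^{it\Delta}u_0,Z_j(t)\rangle
=\langle u_0,u_j\rangle+O(C_t\Gamma_j^{1/4})=\ell_j^{1/j}+O(C_t\ell_j^{1/16}).
\]
For large $j$ this is at least $\frac12\ell_j^{1/j}$ in modulus. By H\"older's
inequality,
\[
\|e^{it\Delta}u_0\|_r\geq(2C_t)^{-1}\ell_j^{\,1/j-(1/2-1/r)/4},
\]
and the right side tends to infinity with $j$.
\end{proof}

\section{Wave packets along a degenerate geodesic}

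Here we prove Theorem \ref{thm}(i) and Theorems \ref{thm-m} and \ref{thm-ST}. The
metric is a tube in which infinitely many cliffs accumulate at the axis.

Let $0\leq\kappa\leq1$ be smooth, with $\kappa=1$ on $(-\infty,R/2]$ and $\kappa=0$ on
$[3R/4,\infty)$. With the parameters \eqref{par1} or \eqref{par2}, put
\begin{equation}\label{f}
f=f_0+\kappa\sum_{i\geq1}W_i,\qquad G_j=f_0-1+\kappa\sum_{i<j}W_i .
\end{equation}
We choose $\ell_j$ so small that, in addition to the conditions of Section 2,
\begin{itemize}
\item[(a)] $w_j+\ell_j\leq w_{j-1}$ and $\lambda_j\geq\lambda_{j-1}+2$, if $j\geq2$;
\item[(b)] $\|\kappa W_j\|_{C^2}\leq2^{-j-1}\min_{[R/2,3R/4]}f_0''$;
\item[(c)] $\|\kappa W_j\|_{C^1}\leq2^{-j}\lambda_i^{-2}\Gamma_i$ for every $i<j$;
\item[(d)] $G_j'\leq\ell_j^{-1}(G_j+\ell_j^{m_j})$ on $[0,4R]$.
\end{itemize}
Conditions (b) and (c) can be met by \eqref{Wj-est}. Condition (b) for the earlier
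indices shows that $G_j$ is convex. Since $G_j$ vanishes for $\rho\leq0$, it is
nonnegative and nondecreasing. It does not depend on $\ell_j$, so (d) can be met by
Lemma \ref{lem:flat}.

Each $W_j$ is supported in $\{\rho\geq w_j\}$, where
$|\nabla^k\rho|\leq C_k\ell_j^{1-k}$ on $\HH^{n-1}$. Hence $\kappa W_j$ has $C^k$ norm
at most $C_k\ell_j^{m_j-k}$ as a function on $\HH^{n-1}$. It follows that $f$ is smooth
on $\HH^{n-1}$ in the case \eqref{par1}, and of class $C^m$ in the case \eqref{par2}.
We have $f=c_0\cosh\rho$ for $\rho\geq R$. Also $f'(0)=0$, and by (b) and
$w_j\to0$ we have $f''>0$ and $f'>0$ for $\rho>0$.

Consider the metric $g_{\HH^{n-1}}+f^2ds^2$. By the curvature formula for warped
products \cite{BO}, its curvature operator is block diagonal. It equals $-1$ on planes
tangent to $\HH^{n-1}$. On the planes containing $\partial_s$ it is $-\nabla^2f/f$,
with eigenvalues $-f''/f$ and, if $n\geq3$, $-f'\coth\rho/f$. So the sectional
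curvature is bounded and nonpositive, it is negative off the axis
$\gamma=\{\rho=0\}$, and it equals $-1$ for $\rho\geq R$.

\begin{proposition}\label{prop:tube}
For every $j$, the function $f$ has a cliff with parameters $(w_j,\ell_j,\lambda_j)$,
and the tube has a corresponding profile $(\varphi_j,E_j)$. The constant $C_0$ is
independent of $j$.
\end{proposition}

\begin{proof}
We drop the index from $w_j,\ell_j,\lambda_j,\Gamma_j$ and $W=f-1$ is as in Section 2.
Write $W=G_j+\kappa W_j+H$. By (c), $\|H\|_{C^1}\leq\lambda^{-2}\Gamma$.

By (a), $G_j=0$ on $[0,w+\ell]$. Hence
$W(w+\ell)\lesssim\ell^{m_j}=(\lambda\ell)^{-2}$. Also $W(3R)=f_0(3R)-1>0$. This is
\eqref{c1}. The lower bound in \eqref{c2} follows from \eqref{Wj-est} for
$\rho\leq R/2$, and from $W\geq f_0(R/2)-1$ for $\rho\geq R/2$. In particular
$W\gtrsim\ell^{m_j}$ on $[w+\ell,4R]$. On this interval (d) gives
\[
W'\lesssim\ell^{-1}(G_j+\ell^{m_j})+\ell^{m_j-1}+\lambda^{-2}\lesssim\ell^{-1}W .
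\]
Thus $f$ has a cliff.

Let $\varphi_j$ be the first Dirichlet eigenfunction of the ball $\{\rho<w\}$ in
$\HH^{n-1}$, normalized by $\|\varphi_j\|_A=1$, and let $E_j$ be its eigenvalue. The
function $\varphi_j$ is radial. The test function $w-\rho$ shows that
$E_j\lesssim w^{-2}$, and so $\|\varphi_j'\|_A\lesssim w^{-1}$. Integrating the
eigenvalue equation over the ball and using the Cauchy--Schwarz inequality, we get
\[
\sinh^{n-2}(w)\,|\varphi_j'(w)|=E_j\Big|\int_0^w\varphi_j\sinh^{n-2}\rho\,d\rho\Big|
\lesssim w^{-2}\big(w\sinh^{n-2}w\big)^{1/2}.
\]
This proves \eqref{prof1}. For $\rho<w$ we have $W=H$ and
\[
(L_\xi+E_j)\varphi_j=(f'/f)\varphi_j'+\xi^2(1-f^{-2})\varphi_j .
\]
The norm of the right side is $O(\lambda^{-2}\Gamma w^{-1}+\Gamma)=O(\Gamma)$, which
proves \eqref{prof2}.
\end{proof}

Fix a Schwartz function $v_*$ on $\R$ with $\|v_*\|_{L^2}=1$ and with Fourier transform
supported in $(0,1)$. Put
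\[
v_j(s)=e^{i\lambda_js}v_*(s),\qquad u_j=\varphi_jv_j,\qquad
Z_j(t)=e^{-itE_j}\varphi_j\,e^{it\partial_s^2}v_j .
\]
The $u_j$ are orthonormal, because their Fourier supports in $s$ are disjoint by (a).
By Galilean invariance,
$|e^{it\partial_s^2}v_j(s)|=|e^{it\partial_s^2}v_*(s-2\lambda_jt)|$. Since $\varphi_j$
is supported in a ball of volume $O(w_j^{n-1})$, H\"older's inequality gives
\begin{equation}\label{Zr}
\|Z_j(t)\|_{r'}\leq C_Tw_j^{(n-1)(1/2-1/r)}\qquad(|t|\leq T,\quad2\leq r\leq\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}(i)]
We use the parameters \eqref{par1}. A shortest closed geodesic of $N$ is simple. Take
$R$ so small that the tube of radius $7R$ around it is embedded. Each lift of this tube
to $\HH^n$ has the metric $g_{\HH^{n-1}}+c_0^2\cosh^2\rho\,ds^2$, where $c_0s$ is the
arclength along the axis. Replace $c_0\cosh\rho$ by $f(\rho)$ in every lift. The
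modification is invariant under all isometries of $\HH^n$ that preserve the axis, and
it changes nothing for $\rho\geq R$. It therefore defines a smooth metric $g$ on $N$
with the stated properties. The universal cover $M$ is a Cartan--Hadamard manifold, and
it has bounded geometry because $N$ is compact.

Choose one lifted tube as the collar, and let $\gamma$ be its axis. The curve $\gamma$
is a geodesic, and the coordinate $\rho$ extends to $M$ as the distance to $\gamma$.
This distance is convex, and it is smooth off $\gamma$ \cite{BO}. At a point
$z\notin\gamma$ it is touched from above by the distance to the foot point of $z$ on
$\gamma$. The Hessian comparison theorem therefore shows that $\nabla^2\rho$ is bounded
on $\{\rho\geq R\}$.

Hence $a_0=\alpha(\rho)$ is smooth and convex, with $\nabla a_0$ and $\nabla^2a_0$
bounded. On $\{3R/2\leq\rho\leq6R\}$ the metric is hyperbolic, and the eigenvalues of
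$\nabla^2a_0$ are among $\alpha''$, $\alpha'\tanh\rho$ and $\alpha'\coth\rho$. They are
bounded below there by a positive constant. Lemma \ref{lem:reg} in the appendix, with
$\delta=\lambda_j^{-1/2}$, now gives a weight for every large $j$.

Propositions \ref{prop:packet} and \ref{prop:tube}, together with \eqref{H1} and
\eqref{Zr}, verify the hypotheses of Lemma \ref{lem:sum}. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-m}]
We use the parameters \eqref{par2} and take $M=\HH^{n-1}\times\R$ with the metric
$g_{\HH^{n-1}}+f^2ds^2$. It is complete because $f\geq1$. The function $a=\alpha(\rho)$
is supported where the metric is hyperbolic, and there
\[
\Delta a=\alpha''+\alpha'\big(\tanh\rho+(n-2)\coth\rho\big).
\]
So $\Delta^2a$ is bounded, and $a$ is a weight for every $j$. Since $\Gamma_j\to0$,
Proposition \ref{prop:packet} gives $|\langle e^{it\Delta}u_j,Z_j(t)\rangle|\geq1/2$
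for $0\leq t\leq T$ and large $j$. By \eqref{Zr} and \eqref{adm},
\[
\|e^{it\Delta}u_j\|_{L^q([0,T];L^r)}\geq c_Tw_j^{-2(n-1)/(nq)}
\]
with $c_T>0$. Since $j\leq\ell_j^{-1/j}$, we have $w_j=\lambda_j^{-2/(3(m+2))+o(1)}$ as
$j\to\infty$. The threshold in \eqref{Str-loss} is less than $1$, so comparison with
\eqref{H1} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ST}]
Put $\epsilon=1/24$, $\mu_j^2=\lambda_j^2+E_j$, and
\[
\tilde u_j=\varphi_j(\rho)\,e^{i\lambda_js}(\epsilon/\lambda_j)^{1/2}
v_*(\epsilon s/\lambda_j).
\]
This function has norm one, and its frequencies $\xi$ in $s$ satisfy
$0\leq\xi^2-\lambda_j^2\leq3\epsilon=1/8$. For large $j$, Proposition
\ref{prop:packet} therefore gives
\[
\|e^{it(\Delta+\mu_j^2)}\tilde u_j-\tilde u_j\|_2\leq1/4\qquad(0\leq t\leq1).
\]
Average over $t$, and note that $|\int_0^1e^{itx}dt|\leq1/2$ for $|x|\geq4$. We find
that the spectral part of $\tilde u_j$ in $\{|P^2-\mu_j^2|\geq4\}$ has norm at most
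$1/2$. Hence the projector $\Pi_j=\mathbf 1_{[\mu_j-4/\mu_j,\,\mu_j+4/\mu_j]}(P)$
satisfies $\|\Pi_j\tilde u_j\|_2\geq1/2$. Since $1/2-1/r_c=1/(n+1)$, duality gives
\[
\|\Pi_j\|_{L^2\to L^{r_c}}\geq\frac1{2\|\tilde u_j\|_{r_c'}}
\gtrsim(w_j^{n-1}\lambda_j)^{-1/(n+1)}.
\]
The right side of \eqref{ST} is $O(\lambda_j^{-1/(n+1)})$, and $w_j\to0$.
\end{proof}

\section{Wave packets on a rotationally symmetric manifold}

It remains to prove Theorem \ref{thm}(ii). We use the parameters \eqref{par1}. The
packets now travel along large spheres. They are held on the inner side by the
centrifugal barrier and on the outer side by a cliff. Put
\begin{equation}\label{fj}
f_j(\rho)=e^{\beta_j(\rho-w_j)}+W_j(\rho)+f_0(\rho)-1,\qquad
\beta_j=\frac1{2\lambda_j^2w_j^3}=\frac{\Gamma_j}{2\lambda_j^2\ell_j}.
\end{equation}
On $[-1,8R]$ we have $f_j\sim1$, $f_j'>0$ and $f_j''>0$. By \eqref{Wj-est}, each
derivative of $f_j$ is bounded there uniformly in $j$. We take $\ell_j$ so small that
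Lemma \ref{lem:flat} applies with $G=f_0-1$ and $\nu=m_j$.

\begin{proposition}\label{prop:layer}
The function $f_j$ has a cliff with parameters $(w_j,\ell_j,\lambda_j)$. A layer with
warping function $f_j$ has a corresponding profile $(\varphi_j,E_j)$, and
\begin{equation}\label{phir}
\Big(\int|\varphi_j|^{r'}A\,d\rho\Big)^{1/r'}\lesssim w_j^{1/2-1/r}
\qquad(2\leq r\leq\infty).
\end{equation}
The constants are independent of $j$ and of the radius of $Y$.
\end{proposition}

\begin{proof}
We drop the index from $w_j,\ell_j,\lambda_j,\Gamma_j,\beta_j$, and put $W=f_j-1$.
Since $\beta\leq\ell^{m_j+1}$, the bounds \eqref{c1} and the lower bound in \eqref{c2}
follow from \eqref{Wj} and \eqref{Wj-est}. On $[w+\ell,4R]$, Lemma \ref{lem:flat} gives
\[
W'\lesssim\beta+\ell^{m_j-1}+\ell^{-1}(f_0-1+\ell^{m_j})\lesssim\ell^{-1}W .
\]
So $f_j$ has a cliff.

Let $-z_1<0$ be the first zero of the Airy function. Let $\vartheta$ be a cutoff which
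vanishes near $-1$ and equals $1$ on $[-1/2,\infty)$. For $-1<\rho\leq w$ put
\[
y_0=w^{-1/2}\Ai\Big(-z_1-\frac{\rho-w}w\Big),\qquad
\varphi_j=c_jA^{-1/2}\vartheta y_0,\qquad E_j=z_1w^{-2},
\]
where $c_j\sim1$ is chosen so that $\|\varphi_j\|_A=1$. The rapid decay of $\Ai$ and
$\Ai'$ at $+\infty$ gives \eqref{prof1} and \eqref{phir}. Airy's equation becomes
\[
y_0''+\big(E_j+(\rho-w)w^{-3}\big)y_0=0 .
\]
For $\rho\leq w$ we have $f_j=e^{\beta(\rho-w)}$ and $U=(n-1)^2\beta^2/4$. Since
$2\lambda^2\beta=w^{-3}$ and $\lambda\beta\leq\Gamma$, we obtain
\[
\xi^2(1-f_j^{-2})-U-(\rho-w)w^{-3}=O(\lambda\beta+\lambda^2\beta^2)=O(\Gamma)
\]
for $\xi\in[\lambda,\lambda+1]$. The terms containing derivatives of $\vartheta$ are
smaller than any power of $w=\Gamma$. Now \eqref{prof2} follows from \eqref{half}.
\end{proof}

We also need wave packets on the sphere $Y$.

\begin{lemma}\label{lem:sphere}
Let $\lambda\geq1$ and $T,\epsilon>0$. If the radius $\varrho$ of $Y$ is large enough,
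there are a function $v\in L^2(Y)$ of norm one with $P_Y$-spectrum in
$[\lambda,\lambda+1]$, and functions $\tilde v(t)$, such that
\[
\sup_{|t|\leq T}\|e^{it\Delta_Y}v-\tilde v(t)\|_{L^2(Y)}\leq\epsilon,\qquad
\|\tilde v(t)\|_{L^{r'}(Y)}\leq C_t\quad(2\leq r\leq\infty).
\]
The constant $C_t$ depends only on $t$ and $n$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $v_*$ on $\R^{n-1}$ of norm one, whose Fourier transform is
supported in the ball of radius $1/4$ about $(1/2,0,\dots,0)$. Let $v^\flat(t)$ be the
Euclidean solution with data $e^{i\lambda s_1}v_*(s)$. Its frequencies have length in
$[\lambda+1/4,\lambda+3/4]$. By Galilean invariance, its $L^{r'}$ norms do not depend
on $\lambda$.

In normal coordinates $s$ at a point of $Y$, let $\tilde v(t)$ be $v^\flat(t)$
multiplied by a fixed cutoff of $|s|/\sqrt\varrho$. The volume density in these
coordinates is at most one, which gives the $L^{r'}$ bound. As $\varrho\to\infty$, the
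metric on the support of the cutoff tends to the Euclidean metric in $C^1$. Thus
$\|\tilde v(0)\|_{L^2}\to1$ and $(i\partial_t+\Delta_Y)\tilde v\to0$ in $L^2$, locally
uniformly in $t$. By Duhamel's formula,
\begin{equation}\label{conv}
\|e^{it\Delta_Y}\tilde v(0)-\tilde v(t)\|_{L^2(Y)}\to0
\quad\text{locally uniformly in }t .
\end{equation}

Choose $F\in C_c^\infty((\lambda^2,(\lambda+1)^2))$ equal to $1$ on
$[(\lambda+1/4)^2,(\lambda+3/4)^2]$, and write $F(x)=\int\check F(t)e^{-itx}dt$. Then
$\int\check F(t)v^\flat(t)\,dt=v^\flat(0)$, and hence
$\int\check F(t)\tilde v(t)\,dt=\tilde v(0)$. By \eqref{conv} and dominated
convergence, $F(-\Delta_Y)\tilde v(0)-\tilde v(0)\to0$ in $L^2(Y)$. We take $v$ to be
the normalization of $F(-\Delta_Y)\tilde v(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
We construct the metric $dx^2+S(x)^2d\theta^2$ on $\R^n$ through the function
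$\eta=S/S'$. Note that $S''>0$ is equivalent to $\eta'<1$. On $(0,1]$ let $S=\sinh x$,
so that $\eta=\tanh x$. On disjoint blocks $[x_j-1,x_j+7R]$ let
$\eta(x)=(f_j/f_j')(x-x_j)$. Then
\[
S(x_j+\rho)=\varrho_jf_j(\rho)\qquad(-1\leq\rho\leq7R)
\]
for some $\varrho_j>0$. Near the left end of the block, $\eta$ is the constant
$1/\beta_j$. On $[7R,8R]$ we have $f_j/f_j'\sim1$, and each derivative of $f_j/f_j'$ is
bounded uniformly in $j$.

We fill each gap, including the one that starts at $x=1$, in three steps. First we
continue the preceding formula for $\eta'$ and multiply it by a cutoff, on a short
interval of fixed length. This makes $\eta$ constant and keeps $\eta\sim1$ and
$\eta'<1$. Next we let $\eta$ increase to the value $1/\beta_j$ of the following block,
with slope at most $1/2$ and with uniformly bounded derivatives. This is possible when
the $\ell_j$ are small, since $1/\beta_j$ is then large. Finally we keep
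$\eta=1/\beta_j$ on a long interval. There $S$ grows exponentially, so we can make
$\varrho_j$ as large as we wish. We take it so large that Lemma \ref{lem:sphere} holds
with $\lambda=\lambda_j$, $T=j$ and $\epsilon=\Gamma_j$.

For $x>0$ we have $S''>0$, and hence $S'>1$. The curvature operator has eigenvalues
$-S''/S$ and, if $n\geq3$, $(1-S'^2)/S^2$, and it equals $-1$ near the origin. So the
sectional curvature is negative everywhere. The function $h=S'/S$ and each of its
derivatives are bounded on $[1,\infty)$. The eigenvalues above are $-h'-h^2$ and
$S^{-2}-h^2$, and $\nabla^2x=h(g-dx^2)$. Therefore $M$ is a Cartan--Hadamard manifold
of bounded geometry.

The $j$th block is a layer with warping function $f_j$, in which $Y$ has radius
$\varrho_j$. For $a=\alpha(x-x_j)$ we have
\[
\nabla^2a=\alpha''dx^2+\alpha'h\,(g-dx^2),\qquad\Delta a=\alpha''+(n-1)\alpha'h .
\]
Since $h>0$ everywhere and $h\gtrsim1$ on $\Sigma'$, the function $a$ is a weight, with
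constants independent of $j$.

Let $v_j$ and $\tilde v_j(t)$ be given by Lemma \ref{lem:sphere}, and put
\[
u_j=\varphi_jv_j,\qquad Z_j(t)=e^{-itE_j}\varphi_j\tilde v_j(t).
\]
The $u_j$ have disjoint supports, so they are orthonormal, and they satisfy \eqref{H1}.
For $j\geq|t|$, the bounds \eqref{Z} follow from Propositions \ref{prop:packet} and
\ref{prop:layer} and Lemma \ref{lem:sphere}. Lemma \ref{lem:sum} completes the proof.
\end{proof}

\section{Appendix: regularization of convex functions}

We prove here the estimate that produced the weights on the universal cover. It is a
quantitative form of the Riemannian convolution of Greene--Wu \cite{GW}.

\begin{lemma}\label{lem:reg}
Let $M$ be the universal cover of a smooth closed manifold of nonpositive curvature.
Let $a_0\in C^\infty(M)$ be convex, with $\nabla a_0$ and $\nabla^2a_0$ bounded. There
is a constant $C$ such that, for every small $\delta>0$, there is a function
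$a\in C^\infty(M)$ with
\[
|\nabla a|+|\nabla^2a|\leq C,\qquad|\Delta^2a|\leq C\delta^{-2},
\]
and with the following property. If $c\geq0$ and $\nabla^2a_0\geq cg$ on the ball
$B(z,\delta)$, then $\nabla^2a\geq(c/2-C\delta^2)g$ at $z$.
\end{lemma}

\begin{proof}
Let $\nu\geq0$ be smooth, constant near $0$ and zero on $[1,\infty)$, with
$\int_{\R^n}\nu(|v|)\,dv=1$. Define
\[
a(z)=\int_{T_zM}a_0(\exp_z\delta v)\,\nu(|v|)\,dv .
\]
Fix $z_0$ and use normal coordinates at $z_0$. By cocompactness, the metric and the
exponential map have derivatives that are bounded on the unit ball, uniformly in $z_0$.

Let $z(\tau)$ be a unit speed geodesic with $z(0)=z_0$. For $e\in T_{z_0}M$, let
$e(\tau)$ be its parallel translate and put $c_e(\tau)=\exp_{z(\tau)}e(\tau)$. Since
parallel translation is an isometry,
\[
a(z(\tau))=\int_{T_{z_0}M}a_0(c_{\delta v}(\tau))\,\nu(|v|)\,dv .
\]
Differentiating once shows that $\nabla a$ is bounded. Differentiating twice at
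$\tau=0$ gives
\begin{equation}\label{hess}
\nabla^2a(\dot z,\dot z)=\int\Big[\nabla^2a_0(\dot c_{\delta v},\dot c_{\delta v})
+da_0(\nabla_\tau\dot c_{\delta v})\Big]\nu(|v|)\,dv .
\end{equation}
The curve $c_e$ depends smoothly on $e$, and for $e=0$ it is a unit speed geodesic.
Hence $|\dot c_e(0)|=1+O(|e|)$, and the components of $\nabla_\tau\dot c_e(0)$ are
$\Lambda e+O(|e|^2)$ for a bounded linear map $\Lambda$. The components of $da_0$ at
$c_e(0)$ differ from those at $z_0$ by $O(|e|)$. Since $\int v\,\nu(|v|)\,dv=0$, the
second term in \eqref{hess} is $O(\delta^2)$. This proves both the upper and the lower
bound for $\nabla^2a$.

For the last bound, write $a_0(z)=a_0(z_0)+L(z)+b(z)$ in the coordinates. Here $L$ is
linear with bounded coefficients, and $|b(z)|\leq C|z|^2$. The average of $L$ has
bounded derivatives of order at most four, as we see by differentiating under the
integral sign. The average of $b$ is
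\[
\delta^{-n}\int b(z')\,\nu\big(d(z,z')/\delta\big)\,\mathcal J(z,z')\,dz',
\]
where $\mathcal J$ is a Jacobian factor with bounded derivatives. At $z=z_0$, the
$z$-derivatives of the kernel of order at most four are $O(\delta^{-n-4})$, and they
are supported in $|z'|\leq\delta$. The corresponding derivatives of the average of $b$
are therefore $O(\delta^{-2})$. Hence $|\Delta^2a(z_0)|\leq C\delta^{-2}$.
\end{proof}

\end{document}
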